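\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sle}{\widehat{\mathfrak{sl}}_e}
\newcommand{\sll}{\widehat{\mathfrak{sl}}_\ell}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\bu}{\bullet}
\newcommand{\BU}{\boxed{\bullet}}
\newcommand{\CI}{\boxed{\circ}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Heisenberg crystal, abaci and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Gerber's formula, which computes the Heisenberg crystal operators on charged multipartitions by adding good vertical strips. On the abacus wrapped around a cylinder, each step of the formula rotates a closed orbit of the rule ``go east from a bead, go north from a hole''. This rule is invariant under level-rank duality, so one computation on two columns shows that rotation commutes with both Kashiwara crystals.
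\end{abstract}

\maketitle

\section{Introduction}

Charged $\ell$-partitions index the standard bases of the level $\ell$ Fock spaces, and they carry three crystal structures. Two are Kashiwara crystals, for $\sle$ and for $\sll$, and are exchanged by level-rank duality. The third comes from the Heisenberg algebra acting on Uglov's wedge space \cite{Uglov}. By work of Shan \cite{Shan}, Shan and Vasserot \cite{SV} and Losev \cite{Losev}, the $\sle$-crystal and the Heisenberg crystal together determine the supports of the simple modules in category $\mathcal{O}$ for cyclotomic rational Cherednik algebras. One therefore wants to compute them explicitly.

The Heisenberg crystal operators $\tb_\sigma$ are indexed by partitions. Losev computed them for asymptotic charges. Gerber \cite{G1} characterised them by their action on doubly highest weight vertices and their commutation with the two Kashiwara crystals. He then proved a formula valid at every vertex \cite[Theorem 5.11]{G2}: $\tb_\sigma$ adds the $k$-th good vertical $e$-strip $\sigma_k$ times, for $k=1,2,\dots$ in turn. Gerber and Norton \cite{GN} later gave a rule for the individual arrows.

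The proof in \cite{G2} first shows that the strips are addable. It then treats doubly highest weight vertices, $\sle$-highest weight vertices and arbitrary vertices in succession, with a different commutation argument for each Kashiwara crystal. It relies on the Jacon--Lecouvey description of highest weight vertices \cite{JL} and on the commutation of the two Kashiwara crystals with each other. The commutation arguments are brief, and rest on the preservation of reduced words. However, a Kashiwara operator can also displace the good strips, and this has to be controlled.

This paper gives a simpler, complete proof of the formula. We keep Gerber's plan of checking it on highest weight vertices and transporting it along Kashiwara operators. The simplification comes from two observations about the periodically extended abacus.
\begin{itemize}
\item The strips that the formula adds are closed orbits of the rule ``east from a bead, north from a hole'', and adding a strip rotates its orbit. This description is self-dual. Commutation with all Kashiwara operators of both crystals then amounts to moving a factor $+-$ from one end of a word to the other.
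\item The good strips are the level lines of a first passage time. Hence the number $k$ of a strip can be read off at a single cell, where it is unaffected by the Kashiwara operator.
\end{itemize}
The only input is the signature rule. Neither of the two results just mentioned is needed. The addability of the strips and the existence of $\tb_\sigma$ come out of the proof, as does the fact that the boxes of $\sigma$ may be treated in any standard order. We do not discuss the other topic of \cite{G2}, the action of Schur functions on canonical bases.

\medskip

Section 2 defines the three crystals on periodic abaci. Section 3 states and proves the formula (Theorem \ref{main}), indicates the sources of the techniques, and ends with an example. The appendix checks that our duality is the one of \cite{G2}.

\section{Crystals of higher level Fock spaces}

\subsection{Charged multipartitions and abaci}

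Let $e,\ell\geq 2$ be integers. A \emph{charged $\ell$-partition} $|\bla,\bs\rangle$ consists of partitions $\bla=(\lambda^1,\dots,\lambda^\ell)$ and integers $\bs=(s_1,\dots,s_\ell)$. A \emph{cell} is a point $(d,y)\in\Z^2$, with column $d$ increasing to the east and row $y$ increasing to the north.

For $r\geq1$ and $1\leq j\leq\ell$, put a bead in the cell $(\lambda^j_r+s_j-r+1,\,j)$. It represents the box just to the right of the $r$-th row of $\lambda^j$, and its column is the content of that box. Adding the box moves the bead one step east.

Repeat this pattern under the translation by $(e,\ell)$. We call the resulting set $A\subset\Z^2$ an \emph{abacus}, and identify it with $|\bla,\bs\rangle$. Cells in $A$ are \emph{beads}, and the other cells are \emph{holes}. Abaci are exactly the $(e,\ell)$-periodic sets that contain $(d,y)$ when $\ell d-ey\ll0$ and omit it when $\ell d-ey\gg0$. A change to an abacus is always applied to all translates at once. We write $\chi_A$ for the indicator function of $A$, and $A_d=\{y:(d,y)\in A\}$. The set $A_d$ is bounded below and contains all large integers.

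The \emph{dual} of $A$ is
\[
A^*=\{(y,d) : (d,y)\notin A\}.
\]
It is an abacus with the roles of $e$ and $\ell$ exchanged.

\subsection{The Kashiwara crystals}

For $i\in\Z$, form a word $w_i(A)$ by reading the rows $y$ in increasing order. For each row, write $+$ if $y\in A_i$, and then $-$ if $y\in A_{i+1}$. Pair the letters as brackets, with $+$ opening and $-$ closing. The unpaired letters form a finite word $-\cdots-+\cdots+$.

The operator $\tf_i$ changes the first unpaired $+$ into $-$, by moving its bead east. The operator $\te_i$ changes the last unpaired $-$ into $+$, by moving its bead west. The result is $0$ if there is no such letter. These operators depend only on $i$ modulo $e$, they undo each other, and they do not alter the pairs of $w_i$.

This is the signature rule for the $\sle$-crystal of the Fock space \cite{JMMO,FLOTW}. Indeed, $w_i(A)$ is the $i$-word of \cite[Section 4.2]{G1} read backwards, with a factor $+-$ inserted for each row that has two beads.

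The operators of the $\sll$-crystal are defined by $(\dot e_iA)^*=\te_i(A^*)$ and $(\dot f_iA)^*=\tf_i(A^*)$; see the appendix. Thus they are computed from the holes of rows $i$ and $i+1$, read from west to east. By a \emph{Kashiwara operator} we mean any of $\te_i,\tf_i,\dot e_i,\dot f_i$. An abacus is \emph{highest weight} if all the $\te_i$ kill it, and \emph{doubly highest weight} if all the $\dot e_i$ do as well.

\subsection{The Heisenberg crystal}

A \emph{strip} of $A$ is a sequence of beads
\[
(d,j_1),\ (d-1,j_2),\ \dots,\ (d-e+1,j_e)\qquad\text{with }\ \ell\geq j_1\geq\dots\geq j_e\geq1 .
\]
Consider only the rows $1,\dots,\ell$. Following \cite{JL}, the \emph{first period} is the strip, if there is one, that starts in the easternmost occupied column and consists of beads that are lowest in their columns. The \emph{$k$-th period} is the first period of what remains when the previous ones are removed.

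\begin{defi}[{\cite{G1}, \cite[Definition 3.8]{G2}}]\label{defb}
For a partition $\sigma$, the \emph{Heisenberg crystal operator} $\tb_\sigma$ is the map on abaci such that:
\begin{enumerate}
\item on a doubly highest weight abacus, it moves the $k$-th period $\sigma_k$ steps east, for every $k$;
\item it commutes with all Kashiwara operators, where $\tb_\sigma0=0$.
\end{enumerate}
\end{defi}

There is at most one such map, because every abacus is obtained from a doubly highest weight one by Kashiwara operators. To see this, sum $|\ell d-ey|$ over the beads with $\ell d-ey>0$ and the holes with $\ell d-ey<0$, counted up to translation by $(e,\ell)$. This nonnegative integer drops by $\ell$ under each $\te_i$ and by $e$ under each $\dot e_i$.

\section{The formula for the Heisenberg crystal operators}

\subsection{Good strips}

In terms of boxes, our strips are the admissible vertical $e$-strips of $|\bla,\bs\rangle$ in the sense of \cite[Definition 5.1]{G2}. A strip is \emph{addable} if adding its boxes gives an $\ell$-partition. Equivalently, its beads can all move one step east without landing on a bead outside the strip. Put $(d,j)>(d',j')$ if $d>d'$, or if $d=d'$ and $j<j'$, and order strips lexicographically.

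\begin{defi}\label{defc}
The \emph{$k$-th good strip} is the greatest strip disjoint from the first $k-1$ good strips. For a partition $\sigma$, the map $\tc_\sigma$ adds the first good strip $\sigma_1$ times, then the second good strip $\sigma_2$ times, and so on. The good strips are recomputed after each addition.
\end{defi}

\begin{rem}
The displayed formula in \cite[Definition 5.5]{G2} requires disjointness only from the preceding good strip, while the sentence after it requires disjointness from all earlier ones. The latter is the correct reading. With the former, for $e=2$, $\bs=(1,1,1)$ and $\bla$ empty, the last strip called for by $\tc_{(1^6)}$ would not be addable.
\end{rem}

\begin{thm}[Gerber]\label{main}
For every partition $\sigma$, the map $\tc_\sigma$ is defined on all charged $\ell$-partitions, and $\tc_\sigma=\tb_\sigma$.
\end{thm}

\subsection{Proof of Theorem \ref{main}}

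We first describe the good strips by a passage time, and single out those that are cycles. We then show that rotating them commutes with the Kashiwara operators, and conclude by a computation on highest weight abaci.

\subsubsection{Good strips are level lines}

A \emph{loop} of $A$ is a weakly increasing map $J:\Z\to\Z$ such that $J(d+e)=J(d)+\ell$ and $J(d)\in A_d$ for all $d$. Inequalities between loops are meant to hold at every $d$.

The translates of a strip form the graph of a loop. Conversely, a loop meets the rows $1,\dots,\ell$ in a strip, which starts in column $\max\{d:J(d)\leq\ell\}$. We identify strips with loops in this way. If $J\leq J'$, then the strip of $J$ either starts further east than that of $J'$, or lies weakly below it in the same columns. So it is lexicographically greater or equal.

A \emph{walk} to a cell $p$ is a path of unit steps north and east that comes up some column from $y=-\infty$ and ends at $p$. It pays $1$ for each north step that lands on a bead. Let $\rho(p)=\rho_A(p)$ be the least cost of a walk to $p$. This function is periodic and vanishes far down each column. Moreover,
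\begin{equation}\label{rho}
\rho(d+1,y)\leq\rho(d,y),\qquad 0\leq\rho(d,y)-\rho(d,y-1)\leq\chi_A(d,y).
\end{equation}
The upper bounds follow by adding a step to a walk. For the lower bound, leave a walk to $(d,y)$ when it reaches row $y-1$, and continue east.

If $J$ is a loop and $y\geq J(d)$, then
\begin{equation}\label{pay}
\text{every walk to $(d,y)$ pays for a bead of $J$.}
\end{equation}
Indeed, the walk starts strictly below $J$, and an east step keeps it strictly below. There are infinitely many disjoint loops, since all cells far to the north-west are beads. Hence $\rho(d,y)\to\infty$ as $y\to\infty$, and we may set
\[
J_k(d)=\min\{y:\rho(d,y)\geq k\}\qquad(k\geq1).
\]
By \eqref{rho}, these are loops and $J_1<J_2<\cdots$. Put $J_0=-\infty$.

\begin{lem}\label{level}
Let $k\geq1$. Any loop $J>J_{k-1}$ satisfies $J\geq J_k$. Moreover, $J_k$ is the $k$-th good strip.
\end{lem}

\begin{proof}
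By \eqref{pay}, a walk to $(d,J(d))$ pays on each of the $k$ disjoint loops $J_1,\dots,J_{k-1},J$. So $\rho(d,J(d))\geq k$, which is the first claim. Applying it repeatedly, a loop disjoint from $J_1,\dots,J_{k-1}$ satisfies $J>J_1$, \dots, $J>J_{k-1}$, and finally $J\geq J_k$. The second claim follows by induction on $k$.
\end{proof}

\subsubsection{Cycles}

Move through the plane by the rule
\begin{center}
\emph{from a bead go east, from a hole go north.}
\end{center}
A \emph{cycle} of $A$ is a bi-infinite trajectory that is invariant under translation by $(e,\ell)$. To \emph{rotate} a cycle is to move each of its beads and holes to the next cell of the trajectory. Duality exchanges beads with holes and east with north. Hence it takes cycles of $A$ to cycles of $A^*$, and rotations to rotations.

A cycle leaves each column $d$ from a bead $(d,J(d))$. In this way cycles correspond to the loops $J$ such that
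\begin{equation}\label{greedy}
J(d+1)=\min\{y\in A_{d+1}: y\geq J(d)\}\qquad\text{for all }d.
\end{equation}
Rotation replaces $J(d+1)$ by $J(d)$ in $A_{d+1}$. So the strip of a cycle is addable, and rotating the cycle adds it.

\begin{lem}\label{index}
The loop of any cycle is $J_k$ for some $k$. At every cell $p$ of this cycle, $\rho(p)=k-1+\chi_A(p)$.
\end{lem}

\begin{proof}
Let $J$ be the loop, and take $k$ maximal with $J_k\leq J$. By Lemma \ref{level}, we have $k\geq1$ and $J(d)=J_k(d)$ for some $d$. Then \eqref{greedy} gives $J(d+1)\leq J_k(d+1)$, so equality holds at $d+1$ too. By induction and periodicity, $J=J_k$. In each column, $\rho$ equals $k$ at the bead of the cycle. By \eqref{rho}, it equals $k-1$ on the run of holes just below this bead.
\end{proof}

If $J_k$ is the loop of a cycle, let $S_kA$ be the abacus obtained by rotating this cycle. Otherwise $S_kA$ is undefined. Thus $S_k$ is a partial map which, where defined, adds the $k$-th good strip.

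\subsubsection{Commutation with the Kashiwara operators}

The \emph{exit lines} of $\te_i$ and $\tf_i$ are the columns congruent to $i+1$ modulo $e$. Those of $\dot e_i$ and $\dot f_i$ are the rows congruent to $i+1$ modulo $\ell$. Since $e,\ell\geq2$, the translates of the two lines $i,i+1$ on which such an operator acts are pairwise disjoint.

\begin{lem}\label{rotate}
Let $x$ be a Kashiwara operator, and let $B$ be obtained from $A$ by rotating a cycle $\Gamma$. Then $xA=0$ if and only if $xB=0$. If $xA\neq0$, then $xB$ is obtained from $xA$ by rotating a cycle $\Gamma'$. Moreover, $\Gamma$ and $\Gamma'$ share a cell $p$ on an exit line with $\chi_A(p)=\chi_{xA}(p)$.
\end{lem}

\begin{proof}
The statement is self-dual, so we may assume that $x$ is $\te_i$ or $\tf_i$. Let $J$ be the loop of $\Gamma$, and put $a=J(i-1)$, $b=J(i)$, $c=J(i+1)$. By \eqref{greedy}, column $i$ has no bead in the rows $[a,b)$, and column $i+1$ has none in the rows $[b,c)$. So the beads of these two columns in the rows $[a,c]$, other than $(i+1,c)$, lie in distinct rows $y_0<\dots<y_n$. If $b=y_m$, then the first $m$ of them are in column $i+1$ and the others are in column $i$.

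Rotation removes the $-$ in row $c$, changes the $+$ in row $y_m$ into $-$, and inserts a $+$ in row $a$. The rows $[a,c]$ therefore contribute the following factors to the two words, which agree elsewhere:
\begin{equation}\label{words}
\begin{array}{lll}
\text{in }w_i(A):\quad & {-}^{m}\;{+}^{n-m}\;({+}{-}) \quad& \text{in rows } y_0,\dots,y_n,c,\\[2pt]
\text{in }w_i(B): & ({+}{-})\;{-}^{m}\;{+}^{n-m} & \text{in rows } a,y_0,\dots,y_n.
\end{array}
\end{equation}
Deleting the pair in parentheses makes the two words equal. Hence $x$ either kills both abaci, or changes the same letter of this common word in both.

If that letter is outside the factors \eqref{words}, take $\Gamma'=\Gamma$. If it is inside, it is the first letter of ${+}^{n-m}$ for $\tf_i$, and the last letter of ${-}^m$ for $\te_i$. So $x$ replaces $m$ by $m'=m\pm1$ in both lines of \eqref{words}, and keeps the lists of rows. In $xA$, the trajectory from $(i,a)$ then turns east in row $y_{m'}$ instead of $y_m$, and still leaves column $i+1$ in row $c$. Making this detour in every translate gives a cycle $\Gamma'$ of $xA$. By \eqref{words} for $m'$, rotating it gives $xB$. In both cases we take for $p$ the bead $(i+1,c)$.
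\end{proof}

\begin{lem}\label{invariance}
If $x$ is a Kashiwara operator and $xA\neq0$, then $\rho_{xA}=\rho_A$ on the exit lines of $x$.
\end{lem}

\begin{proof}
We first show that $x$ preserves the least cost of crossing the two lines on which it acts, for any given endpoints.

Let $x$ be $\te_i$ or $\tf_i$. A path from $(i,a)$ to $(i+1,c)$ that turns east in row $b$ costs
\[
|A_{i+1}\cap(a,c]|+\bigl(\,|A_i\cap(a,b]|-|A_{i+1}\cap(a,b]|\,\bigr).
\]
Here we allow $a=-\infty$, for walks that begin in these columns. Let $u$ be the factor of $w_i(A)$ coming from the rows $(a,c]$. The first term counts the letters $-$ of $u$. The term in parentheses is the excess of $+$ over $-$ in a prefix of $u$, so its minimum is minus the number of letters $-$ with no partner in $u$. The least cost is thus the number of pairs contained in $u$, and $x$ does not alter the pairs.

Let $x$ be $\dot e_i$ or $\dot f_i$. A path from $(a,i-1)$ to $(c,i+1)$ costs $\chi_A(b,i)+\chi_A(b',i+1)$, where $a\leq b\leq b'\leq c$. Let $u$ be the factor of $w_i(A^*)$ coming from the columns $[a,c]$ of $A$. The least cost is $0$ if $u$ contains a pair, $2$ if $u$ is empty, and $1$ otherwise. Again $x$ does not change it.

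Now take a walk ending on an exit line. Replace each of its crossings of a translate of the two lines by a cheapest crossing for $xA$ with the same endpoints. The other steps cost the same in $A$ and in $xA$, so $\rho_{xA}\leq\rho_A$ on the exit lines. The operator that undoes $x$ gives the reverse inequality.
\end{proof}

\begin{prop}\label{commute}
Let $x$ be a Kashiwara operator, and suppose that $S_kA$ is defined. If $xA=0$, then $xS_kA=0$. Otherwise $S_kxA$ is defined and equals $xS_kA$.
\end{prop}

\begin{proof}
Apply Lemma \ref{rotate} to the cycle with loop $J_k$. Lemma \ref{invariance} gives $\rho_{xA}(p)=\rho_A(p)$. By Lemma \ref{index}, the loop of $\Gamma'$ is therefore the $k$-th good strip of $xA$.
\end{proof}

\subsubsection{Highest weight abaci and conclusion}

Let $A$ be highest weight. For a partition $\mu$, let $A^\mu$ be obtained from $A$ by moving its $k$-th period $\mu_k$ steps east, for every $k$.

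\begin{lem}\label{highest}
The abacus $A^\mu$ is well defined. If a partition $\nu$ is obtained from $\mu$ by adding a box in row $k$, then $S_kA^\mu$ is defined and equals $A^\nu$.
\end{lem}

\begin{proof}
Let $L_k(d)$ be the $k$-th smallest element of $A_d$. Since $w_d(A)$ has no unpaired $-$, we have $L_k(d)\leq L_k(d+1)$. So $A$ is a union of loops $L_1<L_2<\cdots$.

In any abacus of this form, $L_k$ is the lowest loop disjoint from $L_1,\dots,L_{k-1}$, so it is the $k$-th good strip. It is also the $k$-th period. Indeed, the beads of $L_1$ are lowest in their columns, and its strip starts in column $\max\{d:L_1(d)\leq\ell\}$, east of which the rows $1,\dots,\ell$ are empty. Removing $L_1$ leaves an abacus of the same form.

Put $L^\mu_k(d)=L_k(d-\mu_k)$. For $k\geq2$ and $\delta\leq\mu_{k-1}-\mu_k$, we have
\[
L^\mu_{k-1}(d+\delta)\leq L_{k-1}(d-\mu_k)<L^\mu_k(d).
\]
Taking $\delta=0$ shows that $A^\mu$ is a union of loops $L_1^\mu<L_2^\mu<\cdots$, which are thus its good strips. If a box can be added in row $k$ of $\mu$, then either $k=1$ or we may take $\delta=1$. In both cases the first $k-1$ beads of column $d+1$ lie strictly below row $L^\mu_k(d)$. So $L_k^\mu$ satisfies \eqref{greedy}, and its rotation gives $A^\nu$.
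\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Build $\sigma$ one box at a time, with a partition at each stage. Let $k_1,\dots,k_N$ be the rows of the successive boxes, and put $S=S_{k_N}\cdots S_{k_1}$.

By Lemma \ref{highest}, $S$ is defined on highest weight abaci and satisfies condition (1) of Definition \ref{defb}. By Proposition \ref{commute}, its domain is stable under the Kashiwara operators, and it commutes with them. Every abacus is obtained from a highest weight one by operators $\tf_i$, since each $\te_i$ removes a box. Hence $S$ is defined everywhere, and $S=\tb_\sigma$. When $\sigma$ is built row by row, $S$ is the map $\tc_\sigma$.
\end{proof}

\subsection{Relations with other results}

The proof allows any order of the boxes of $\sigma$. So $\tb_\nu=S_k\tb_\mu$ whenever $\nu$ is obtained from $\mu$ by adding a box in row $k$. In other words, every arrow of the Heisenberg crystal is the rotation of a cycle. This should be compared with \cite[Theorem A]{GN}, where the arrows are described by fore and aft periods.

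Several of the techniques above have known sources. The periodic picture is the stacking of abaci in \cite[Appendix]{G2}, and is closely related to Tingley's cylindric model \cite{Tingley}. Crystal operators on the rows and columns of a binary matrix are studied in \cite{vL,GL}. The beginning of the proof of Lemma \ref{highest} recovers one direction of the criterion of \cite{JL}.

Condition \eqref{greedy} is Schensted's column bumping, and Lemma \ref{rotate} is a periodic form of the classical compatibility of insertion with crystal operators. A closed bumping route is analogous to the carrier of the periodic box-ball system \cite{KTT}. The function $\rho$ is a first passage time of the kind studied by Sepp\"al\"ainen \cite{Sep}, and Lemma \ref{invariance} is a variant of the two-line invariance behind the RSK isometry; see \cite{DNV}. Commuting affine crystals and passage times on a cylinder appear together, for different dynamics, in \cite{IMS,IMSS}.

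\subsection{An example}

Take $e=3$, $\ell=2$ and $A=|(\emptyset,\emptyset),(0,0)\rangle$. The cycle of the first good strip is framed below, before and after rotation.
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{c|ccccccc}
4&\bu&\bu&\bu&\bu&\bu&\bu&\CI\\
3&\bu&\bu&\bu&\BU&\BU&\BU&\CI\\
2&\bu&\bu&\bu&\CI&\circ&\circ&\circ\\
1&\BU&\BU&\BU&\CI&\circ&\circ&\circ\\ \hline
&-2&-1&0&1&2&3&4
\end{array}
\quad\xrightarrow{\ S_1\ }\quad
\begin{array}{c|ccccccc}
4&\bu&\bu&\bu&\bu&\bu&\bu&\CI\\
3&\bu&\bu&\bu&\CI&\BU&\BU&\BU\\
2&\bu&\bu&\bu&\CI&\circ&\circ&\circ\\
1&\CI&\BU&\BU&\BU&\circ&\circ&\circ\\ \hline
&-2&-1&0&1&2&3&4
\end{array}
\]
Thus $S_1A=|((1^3),\emptyset),(0,0)\rangle$. For $i=0$, the factors \eqref{words} are ${+}{+}({+}{-})$ and $({+}{-}){+}{+}$. So $\tf_0$ adds a box to the first component of $A$, but to the second component of $S_1A$. In $\tf_0A$ the cycle makes a detour through the bead $(0,2)$, and
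\[
S_1\tf_0A=|((1^3),(1)),(0,0)\rangle=\tf_0S_1A .
\]
Dually, in $\dot f_0A=|((1^2),\emptyset),(-1,1)\rangle$ the cycle turns east at the bead $(1,2)$, and
\[
S_1\dot f_0A=|((2^2),(1)),(-1,1)\rangle=\dot f_0S_1A .
\]

\appendix

\section{Comparison of the two dualities}

In \cite{G2}, the $\sll$-crystal is defined by applying the signature rule to an abacus with $e$ rows, obtained in three steps. Write a cell in the rows $1,\dots,\ell$ as $(e(z-1)+i,\,j)$, with $1\leq i\leq e$.
\begin{enumerate}
\item The map $\tau^{-1}$ sends this cell to position $c=e(z\ell-j)+i$ of a single row.
\item Conjugation sends $c$ to $1-c$, and exchanges beads and holes.
\item The map $\dot\tau$ sends position $en+1-i$ to column $n$ of row $i$.
\end{enumerate}
Our cell therefore goes to $(n,i)$ with $n=j-z\ell$. It is a translate of $(i,n+\ell)$ by a multiple of $(e,\ell)$. Hence the dual abacus of \cite{G2} has a bead at $(n,i)$ if and only if $(n+\ell,i)\in A^*$. It is thus $A^*$ moved $\ell$ columns west. This shift commutes with the signature rule for $\sll$, so the two definitions of $\dot e_i$ and $\dot f_i$ agree.

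\end{document}
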